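\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathscr{T}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sq}{Sq}

\title{The simplicity of the Hodge bundle without automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $g\geq 2$, and let $\Omega_g$ be the Hodge bundle on the moduli stack $\M_g$, with fiber $H^0(C,\omega_C)$ at a curve $C$. Patel \cite{Pat} showed that $\Omega_g$ is \emph{simple}: it has no sub-bundle of rank strictly between $0$ and $g$. That proof takes place entirely at curves with automorphisms. We show that for $g\geq13$ the conclusion survives when all of these curves are thrown away. Write $\M_g^\circ\subset\M_g$ for the smooth variety of curves with no non-trivial automorphism.

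\begin{theorem}\label{thm:main}
Let $U$ be the complement of a closed algebraic subset, possibly empty, of codimension greater than $g$ in either
\begin{enumerate}
\item[(a)] the stack $\M_g$, with $g\geq 2$, or
\item[(b)] the variety $\M_g^\circ$, with $g\geq 13$.
\end{enumerate}
Then $\Omega_g|_U$ has no non-trivial sub-bundle, even a continuous one. In fact the Chern polynomial
\[
\Lambda=t^g+\lambda_1t^{g-1}+\dots+\lambda_g\in H^*(U;\Z)[t],\qquad \lambda_i=c_i(\Omega_g),\quad \deg t=2,
\]
is not a product of two monic homogeneous polynomials of positive degree.
\end{theorem}

So every coherent subsheaf of $\Omega_g$ of intermediate rank degenerates in codimension at most $g$. The codimension in (b) is optimal: after twisting by a sufficiently ample line bundle, a general section spans a line sub-bundle outside a subset of codimension $g$.

One can also remove automorphisms by passing to a finite cover. There the topological obstruction disappears, although a form of holomorphic rigidity remains.

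\begin{theorem}\label{thm:covers}
\leavevmode
\begin{enumerate}
\item Let $g\geq2$ and let $\ell$ be divisible by two distinct primes. On the moduli space $\M_g[\ell]$ of curves with level $\ell$ structure, $\Omega_g$ has a nowhere vanishing continuous section.
\item Let $g\geq4$. On every connected finite \'etale cover of $\M_g$, the bundle $\Omega_g$ is slope stable with respect to $\lambda_1$. In particular its holomorphic endomorphisms are scalars.
\end{enumerate}
\end{theorem}

Finally, let $\Omega_g^{(n)}$ be the bundle with fibers $H^0(C,\omega_C^{\otimes n})$. Patel asks whether these bundles have sub-bundles, and whether all their line sub-bundles come from Weierstrass divisors. Put
\[
N=\{n\in\Z: n\geq12\}\setminus\{13,15,16,17,19,21,22,23,25,29,31,37,43\}.
\]

\begin{theorem}\label{thm:pluri}
Let $n\geq1$. The bundle $\Omega_g^{(n)}$ has an algebraic line sub-bundle on $\M_g$ for every $g\geq2$ if and only if $n\in N$. For such $n$ and any $C\in\M_g^\circ$, a general line in $H^0(C,\omega_C^{\otimes n})$ is the fiber of a line sub-bundle. For $n\geq12$, the bundle $\Omega_g^{(n)}$ is not simple in any genus.
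\end{theorem}

A curve carries only countably many combinations of Weierstrass divisors, so the answer to the second question is no for every $g\geq3$.

\subsection{Acknowledgments and use of AI}
The arguments and text of this note were produced by an AI model, starting from \cite{Pat}. The curves with two commuting involutions, and the linear relation they impose, come from that paper, where they are credited to the agent \emph{Aletheia}. Detecting Hodge classes on finite groups of automorphisms is classical; compare \cite{GM,EG}. The proof of Theorem~\ref{thm:covers}(1) carries Sullivan's torus bundle argument for the rational Euler class \cite{Sul} into stable cohomotopy \cite{CJ}, using two primes as Deligne and Sullivan do \cite{DS}. The dimension count for Theorem~\ref{thm:pluri} is modeled on Serre's splitting theorem \cite{Ser}.

\subsection{Context and further directions}
Patel suggests that simplicity might have a cohomological proof, and Theorem~\ref{thm:main} provides one. Torsion is essential to it: $\lambda_{g-1}$ and $\lambda_g$ vanish rationally \cite{Loo}, so $t^2$ divides $\Lambda$ over $\mathbb{Q}$. The difficulty in case (b) is that double covers of curves of genus $0$, $1$ and $2$ have codimensions $g-2$, $g-1$ and $g$. Deleting them destroys cohomology in the degrees we need, and the argument of \cite{Pat} uses the hyperelliptic locus as its initial condition.

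Three questions are not settled here. We do not treat case (b) for $3\leq g\leq12$. We do not determine when $\Omega_g^{(n)}$ is simple for $2\leq n\leq11$. We also do not know whether, for $g\geq5$, the Hodge bundle acquires a non-trivial \emph{holomorphic} sub-bundle on some finite \'etale cover; for $g\leq4$, odd theta characteristics provide one. By Theorem~\ref{thm:covers}(1), no purely topological argument can exclude this.

\subsection{Conventions}
We work over $\C$, and sub-bundles are complex. We write $\M_g=[\T/\Mod_g]$, with $\T$ the Teichm\"uller space. A bundle on an open substack is an equivariant bundle on its preimage in $\T$, and the cohomology of the substack is the Borel equivariant cohomology of that preimage. The Chern polynomial of a bundle or representation of rank $r$ is $t^r+c_1t^{r-1}+\dots+c_r$.

\section{The proof of Theorem~\ref{thm:main}}

By the Whitney formula it is enough to prove the assertion about $\Lambda$. Throughout this section we fix a factorization
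\[
\Lambda=PQ
\]
over $U$ into monic homogeneous polynomials, and let $r$ be the degree of $P$ in $t$. We must show that $r=0$ or $r=g$.

\subsection{Recovering most of the deleted curves}
Suppose a finite group $G\subset\Mod_g$ acts on a curve with quotient of genus $h$ and with $s$ branch points. Its fixed locus $\T^G$ is the Teichm\"uller space of the quotient orbifold \cite{Hv}, a connected complex manifold of dimension $3h-3+s$. For an involution we call $h$ its \emph{genus}. Involutions of genus $h$ exist exactly for
\[
0\leq h\leq H:=\lfloor (g+1)/2\rfloor.
\]
They have $2g+2-4h$ fixed points and form one conjugacy class in $\Mod_g$. Their fixed loci have dimension $2g-1-h$ and codimension $g-2+h$.

\begin{lemma}\label{lem:dim}
We have $\dim\T^G\leq1+(4g-4)/|G|$. If $\dim\T^G>1+(2g-2)/|G|$, then a general point of $\T^G$ has stabilizer exactly $G$.
\end{lemma}

\begin{proof}
Riemann--Hurwitz gives $(4g-4)/|G|\geq4h-4+s\geq\dim\T^G-1$. For the second claim, apply the first to the finite groups properly containing $G$, which have order at least $2|G|$.
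\end{proof}

Set $h_0=0$ in case (a) and $h_0=3$ in case (b). Let $X\subset\T$ be the complement of the fixed loci of all involutions of genus less than $h_0$. It contains the preimage $\widetilde U$ of $U$.

\begin{lemma}\label{lem:extend}
The factorization $\Lambda=PQ$ extends to $H^*_{\Mod_g}(X;\Z)[t]$.
\end{lemma}

\begin{proof}
We claim that the closed analytic subset $X\setminus\widetilde U$ has codimension at least $g+1$. In case (a) this is the hypothesis. In case (b) we must also account for involutions of genus $h\geq3$ and elements of odd prime order. The former have fixed loci of codimension $g-2+h>g$. By Lemma~\ref{lem:dim}, the latter have fixed loci of codimension at least $(5g-8)/3>g$.

Hence $H^i(X,\widetilde U;\Z)=0$ for $i\leq2g+1$, and the same holds equivariantly by the Serre spectral sequence. So $H^i_{\Mod_g}(X;\Z)\to H^i(U;\Z)$ is bijective for $i\leq2g$. All coefficients in the identity $\Lambda=PQ$ lie in this range.
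\end{proof}

A sub-bundle on $U$ need not extend to $X$. The next lemma provides a substitute for its fibers.

\begin{lemma}\label{lem:fiber}
Let $G\subset\Mod_g$ be an elementary abelian $2$-group or a group of order $3$, and put $p=2$ or $p=3$ accordingly. Suppose $X^G$ contains a point $C$. Then the restriction of $P$ to $H^*(G;\F_p)[t]$ at $C$ is the Chern polynomial of an $r$-dimensional sub-representation $V_G\subset H^0(C,\omega_C)$. The isomorphism class of $V_G$ is unique and independent of $C$. It is compatible with passage to subgroups and with conjugation in $\Mod_g$.
\end{lemma}

\begin{proof}
The even part of $H^*(G;\F_p)$ is a domain, and distinct characters of $G$ have distinct first Chern classes in it. The restriction of $\Lambda$ is $\prod(t+c_1(\chi))$, over the characters in $H^0(C,\omega_C)$ counted with multiplicity. Its monic factor $P$ is therefore a subproduct, and this determines $V_G$.

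The restriction of $P$ is locally constant in $C$. The space $X^G$ is connected, being the complement of a proper analytic subset of $\T^G$. This gives independence of $C$, and the compatibilities follow from uniqueness.
\end{proof}

If $\tau$ is an involution of genus at least $h_0$, then $X^\tau\neq\emptyset$. In case (b) this follows from Lemma~\ref{lem:dim}, because $2g-1-h\geq(3g-3)/2>g$.

\begin{definition}
For $h_0\leq h\leq H$, let $a(h)$ be the dimension of the space of invariants in $V_{\langle\tau\rangle}$, where $\tau$ is any involution of genus $h$.
\end{definition}

Invariant differentials come from the quotient curve, so
\begin{equation}\label{eq:bound}
0\leq a(h)\leq h.
\end{equation}
Exchanging $P$ and $Q$ replaces $a(h)$ by $h-a(h)$.

\subsection{Curves with two commuting involutions}\label{sec:klein}
Let $g_1+g_2+g_3=g$ with $0\leq g_i\leq H$. Choose general polynomials $f_i(x)$ of degrees $g+1-2g_i$; at most one of these degrees is zero. The smooth projective model of
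\[
y^2=f_1f_3,\qquad z^2=f_2f_3
\]
has genus $g$. It carries an action of $G=\{1,\tau_1,\tau_2,\tau_3\}\cong(\Z/2)^2$ in which $\tau_i$ has genus $g_i$, and the quotient is $\P^1$ with $g+3$ branch points \cite[Lemma 2.4]{Pat}. Thus $\dim\T^G=g$, and the general stabilizer on $\T^G$ is $G$ by Lemma~\ref{lem:dim}. If $\chi_i$ is the character with kernel $\langle\tau_i\rangle$, then
\[
H^0(C,\omega_C)=\chi_1^{\oplus g_1}\oplus\chi_2^{\oplus g_2}\oplus\chi_3^{\oplus g_3}.
\]
When every $g_i\geq h_0$, Lemma~\ref{lem:fiber} applies, and $\chi_i$ occurs in $V_G$ with multiplicity $a(g_i)$. Therefore
\begin{equation}\label{eq:sum}
a(g_1)+a(g_2)+a(g_3)=r\qquad\text{if } g_1+g_2+g_3=g\text{ and } h_0\leq g_i\leq H.
\end{equation}

\begin{lemma}\label{lem:constant}
After possibly exchanging $P$ and $Q$, the function $a$ is a constant $\gamma$, with $0\leq\gamma\leq h_0$ and $r=3\gamma$.
\end{lemma}

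\begin{proof}
Put $\delta(h)=a(h+1)-a(h)$ for $h_0\leq h\leq H-1$, and put $H'=g-H=\lfloor g/2\rfloor$. Comparing \eqref{eq:sum} for $(h+1,h',h'')$ and $(h,h'+1,h'')$ shows that
\[
\delta(h)=\delta(h')\qquad\text{whenever } h_0\leq g-1-h-h'\leq H.
\]
Taking $h'=H-1$ gives $\delta(h)=\delta(H-1)$ for $h\leq H'-h_0$.

\textbf{In case (a)} this covers every $h$. Since $a(0)=0$, we get $a(h)=\alpha h$ with $\alpha=a(1)\in\{0,1\}$.

\textbf{In case (b)} we have $H\geq7$ and $H'\geq6$, so the range just obtained includes $h=3$. Taking $h'=3$ gives $\delta(h)=\delta(3)$ for $H'-4\leq h\leq g-7$, and $g-7\geq H-1$. So $\delta$ is again a constant $\alpha$. By \eqref{eq:bound}, $4\alpha=a(7)-a(3)$ lies between $-3$ and $7$, whence $\alpha\in\{0,1\}$.

Exchanging the factors replaces $\alpha$ by $1-\alpha$, so we may assume that $\alpha=0$. Now apply \eqref{eq:bound} at $h_0$, and \eqref{eq:sum} to $(h_0,H,H'-h_0)$.
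\end{proof}

We make this choice of $P$ from now on. In case (a) the lemma already gives $r=0$. In case (b), which we assume in the next two subsections, it leaves the possibilities $r=3,6,9$.

\subsection{Two more families of curves}

\begin{lemma}\label{lem:odd}
If $g$ is odd, then $\gamma=0$.
\end{lemma}

\begin{proof}
Let $G=(\Z/2)^3$, with basis $e_1,e_2,e_3$, and let $s=(g+7)/2\geq10$. Form a list of $s$ non-zero elements of $G$, beginning with $s-6$ copies of $e_1$. If $s$ is odd, add each of the other six non-zero elements once. If $s$ is even, add each of $e_2$, $e_3$, $e_2+e_3$ twice. The list generates $G$ and sums to zero, so it is the branch data of a connected $G$-cover of $\P^1$ of genus $2s-7=g$.

An involution occurring $k$ times in the list has $4k$ fixed points, and hence genus $s-3-k$. Since $k\leq s-6$, all seven involutions have genus at least $3$. Also $\dim\T^G=(g+1)/2$, so Lemma~\ref{lem:dim} shows that $X^G\neq\emptyset$.

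Each involution has trace $\gamma-2\gamma=-\gamma$ on $V_G$. The space of $G$-invariants in $V_G$ thus has dimension $(3\gamma-7\gamma)/8$, which forces $\gamma=0$.
\end{proof}

\begin{lemma}\label{lem:even}
If $g$ is even, then $\gamma$ is even.
\end{lemma}

\begin{proof}
Take a general polynomial $f$ of degree $g/2+1$. The curve $y^3=f(x)/f(-x)$ is a cyclic triple cover of $\P^1$ with $g+2$ branch points, so it has genus $g$. Let $G$ be its deck group. Since $\dim\T^G=g-1$, Lemma~\ref{lem:dim} shows that $X^G\neq\emptyset$.

The automorphism $(x,y)\mapsto(-x,1/y)$ normalizes $G$ and acts on it by inversion. By Lemma~\ref{lem:fiber}, the two non-trivial characters have the same multiplicity in $V_G$. The trivial character does not occur, because the quotient is $\P^1$. Hence $r=3\gamma$ is even.
\end{proof}

\subsection{Near the bielliptic locus}
To exclude rank $6$ we use a group with no fixed point in $X$.

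\begin{lemma}\label{lem:six}
If $g=2m$ with $m\geq7$, then $\gamma\neq2$.
\end{lemma}

\begin{proof}
Suppose $\gamma=2$. Take the group $G$ of \S\ref{sec:klein} with $(g_1,g_2,g_3)=(m,m-1,1)$, and a point $C\in\T^G$ with stabilizer $G$. Choose a $G$-invariant ball $D$ around $C$ on which the action is linear, so small that all stabilizers of its points lie in $G$. Then $D\cap X=D\setminus D^{\tau_3}$.

The multiplicity of $\chi_i$ in the tangent space at $C$ is $\dim\T^{\tau_i}-\dim\T^G=g-1-g_i$. So $D\cap X$ is equivariantly homotopy equivalent to the unit sphere in $\chi_1^{\oplus(m-1)}\oplus\chi_2^{\oplus m}$. Write $H^*(G;\F_2)=\F_2[u_1,u_2]$, where $x_i:=c_1(\chi_i)=u_i^2$ for $i=1,2$, and put $x_3=x_1+x_2$. The Gysin sequence gives
\[
H^*_G(D\cap X;\F_2)=\F_2[u_1,u_2]/(x_1^{m-1}x_2^m).
\]
The relation has degree $2g-2$, while the coefficients of $P$ and $Q$ have degree at most $2g-12$. These coefficients therefore lift uniquely to $\F_2[u_1,u_2]$. They are reductions of integral classes, so for the same degree reason the lifts are killed by $\Sq^1$. A polynomial of even degree has the form $A+u_1u_2B$ with $A,B\in\F_2[x_1,x_2]$, and $\Sq^1$ sends it to $u_1u_2(u_1+u_2)B$. Thus the lifts of $P$ and $Q$ lie in $\F_2[t,x_1,x_2]$, and in this ring
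\begin{equation}\label{eq:local}
PQ=(t+x_1)^m(t+x_2)^{m-1}(t+x_3)+x_1^{m-1}x_2^m\,S
\end{equation}
for a linear form $S$ in $t,x_1,x_2$. Both $\tau_1$ and $\tau_2$ have fixed points in $D\cap X$. Restricting to these points gives
\begin{equation}\label{eq:restrict}
P|_{x_1=0}=t^2(t+x_2)^4,\qquad P|_{x_2=0}=t^2(t+x_1)^4.
\end{equation}

We claim that $S=0$. Use the variable $z=t+x_2$, and write $S=\epsilon z+b$ with $\epsilon\in\F_2$ and $b\in\{0,x_1,x_2,x_3\}$. Let $v$ be the valuation on an algebraic closure of $\F_2(x_1)((x_2))$ with $v(x_2)=1$. By \eqref{eq:restrict} and Hensel's lemma, $P$ has a monic quadratic factor over $\F_2(x_1)[[x_2]]$ that reduces to $z^2$.

If $S\neq0$, then $z^2$ does not divide the right side of \eqref{eq:local}. So this quadratic has a root $\zeta\neq0$, and $v(\zeta)\in\frac12\Z_{>0}$. Substituting $z=\zeta$ in \eqref{eq:local} gives
\[
(m-1)\,v(\zeta)=m+v(\epsilon\zeta+b).
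\]
Hence $v(\zeta)>1$, and so $v(\zeta)\geq3/2$. Moreover $v(\epsilon\zeta+b)\leq v(\zeta)$, since either $v(b)\leq1$, or $b=0$ and $\epsilon=1$. It follows that $\frac32(m-2)\leq m$, contrary to $m\geq7$. This proves the claim.

Now \eqref{eq:local} shows that $P=\prod_i(t+x_i)^{a_i}$ with $a_1+a_2+a_3=6$ and $a_3\leq1$. But \eqref{eq:restrict} gives $a_1=a_2=2$, a contradiction.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:constant}, one factor has degree $3\gamma$ in $t$, with $0\leq\gamma\leq h_0$. In case (a), $h_0=0$. In case (b), Lemma~\ref{lem:odd} gives $\gamma=0$ for odd $g$, and Lemmas~\ref{lem:even} and~\ref{lem:six} give $\gamma=0$ for even $g$. So the factorization is trivial.
\end{proof}

\section{The proof of Theorem~\ref{thm:covers}}

\subsection{Torus bundles with torsion sections}

\begin{lemma}\label{lem:torus}
Let $L$ be a local system with fiber $\Z^n$, $n\geq3$, on a CW complex $B$ of dimension at most $2n-3$. Put $E=L\otimes\R$ and $T=E/L$. Suppose that $T$ has nowhere zero sections $\eta_p$ and $\eta_q$ of distinct prime orders $p$ and $q$. Then $E$ has a nowhere vanishing continuous section.
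\end{lemma}

\begin{proof}
For a bundle $Y\to B$ of pointed spaces, let $\pi(Y)$ be the abelian group of homotopy classes of sections of the bundle with fibers $\Omega^\infty\Sigma^\infty Y_b$. Let $T_+$ be $T$ with a disjoint base point added to each fiber. Each section $\eta$ of $T$ defines a class $[\eta]\in\pi(T_+)$.

Multiplication by $p$ acts on $H_i(T_b;\Z)$ by $p^i$. So the homotopy groups of the homotopy fiber of the induced self-map of $\Sigma^\infty(T_b)_+$ are finite $p$-groups. Since $B$ is finite-dimensional, the twisted Atiyah--Hirzebruch spectral sequence shows that the kernel of the induced endomorphism of $\pi(T_+)$ is killed by a power of $p$. This kernel contains $[0]-[\eta_p]$. Likewise $[0]-[\eta_q]$ is killed by a power of $q$.

Let $S^E$ be the fiberwise one-point compactification of $E$, pointed at infinity. Choose a disk bundle around the zero section of $T$ that misses $\eta_p$ and $\eta_q$. Collapsing its complement gives a map $T_+\to S^E$. This map kills $[\eta_p]$ and $[\eta_q]$, and it sends $[0]$ to the class $e\in\pi(S^E)$ of the zero section, the stable cohomotopy Euler class. Thus $e$ is killed by a power of $p$ and by a power of $q$, so $e=0$.

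Consequently the bundle whose fiber is the space of paths from $0$ to $\infty$ in $\Omega^\infty\Sigma^\infty S^{E_b}$ has a section. The unit sphere bundle of $E$ maps to this bundle by sending a vector to its ray. On fibers, this map is equivalent to
\[
S^{n-1}\longrightarrow\Omega^\infty\Sigma^\infty S^{n-1},
\]
which is $(2n-3)$-connected by Freudenthal's theorem. As $\dim B\leq2n-3$, the section lifts up to homotopy to the sphere bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}(1)]
The manifold $\M_g[\ell]$ is aspherical, and its fundamental group has cohomological dimension $4g-5\geq3$ by Harer's theorem \cite{Har}. By the Eilenberg--Ganea theorem it has the homotopy type of a complex of that dimension. Taking real parts identifies the real bundle underlying $\Omega_g$ with the flat bundle $H^1(C;\R)$, of rank $n=2g$. The level structure supplies the two torsion sections of $H^1(C;\R)/H^1(C;\Z)$. Since $4g-5\leq2n-3$, Lemma~\ref{lem:torus} applies.
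\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:projective}
For $g\geq4$ and $n\leq g$, every homomorphism $\Mod_g\to\mathrm{PGL}_n(\C)$ with finite image is trivial.
\end{lemma}

\begin{proof}
Take a chain of $2g+1$ simple closed curves and lift the images of their Dehn twists to matrices $A_1,\dots,A_{2g+1}$. Rescaling these one at a time, we arrange that $A_iA_{i+1}A_i=A_{i+1}A_iA_{i+1}$. The commutator with $A_i$ defines a character of the mapping class group of the surface cut along the $i$-th curve. That surface has genus $g-1\geq3$, so the group is perfect \cite[Chapter 5]{FM}. Hence $A_i$ and $A_j$ commute for $|i-j|\geq2$.

We obtain a representation of the braid group $B_{2g+2}$, which is semisimple because its image is finite modulo scalars. For $k\geq7$, an irreducible complex representation of $B_k$ of dimension less than $k-2$ is one-dimensional \cite{For}. So the $A_i$ commute, and the braid relation gives $A_1=A_2$. By conjugation, twists about any two curves meeting once have the same image. The image of $\Mod_g$ is then cyclic, and it is trivial since $\Mod_g$ is perfect.
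\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}(2)]
A destabilizing subsheaf pulls back to one. So we may assume that the cover $M$ is a variety and is Galois, with group $\Gamma$. Normalizing the Satake compactification in $M$ gives a projective variety on which $\lambda_1$ is ample and whose boundary has codimension at least two. We extend $\Omega_g$ to it as a reflexive sheaf. Holomorphic endomorphisms also extend, and so are algebraic. Degrees are measured on a general complete intersection curve $B$, which lies in $M$.

By Fujita's decomposition \cite{CD}, $\Omega_g|_B$ is the direct sum of an ample bundle and a unitary flat sub-bundle of the local system $H^1(C;\C)$. By the Lefschetz theorem, the monodromy over $B$ has finite index in $\mathrm{Sp}_{2g}(\Z)$. It is therefore irreducible, and the flat summand is zero. Hence every non-zero torsion-free quotient of $\Omega_g$ on $M$ has positive degree.

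A $\Gamma$-invariant saturated subsheaf of rank less than $g$ descends to $\M_g$, whose Picard group is $\Z\lambda_1$ \cite{AC}. Its quotient has first Chern class $k\lambda_1$ with $k\geq1$, so the subsheaf has degree at most zero. Thus:
\[
\text{every $\Gamma$-invariant subsheaf of positive degree has rank $g$.}\tag{$*$}
\]
Apply $(*)$ first to the maximal destabilizing subsheaf, and then to the sum of the stable reflexive subsheaves of the same slope (see \cite[\S1.6]{HL}). We find that $\Omega_g=\bigoplus_iF_i^{\oplus n_i}$ on $M$, where the $F_i$ are pairwise non-isomorphic, stable, and of equal positive slope.

The endomorphism algebra is $\prod_i\mathrm{Mat}_{n_i}(\C)$, with $\sum n_i\leq g$. The group $\Gamma$ acts on it. Since $S_k\subset\mathrm{PGL}_k(\C)$, Lemma~\ref{lem:projective} shows that $\Gamma$ preserves each factor, and then that it acts trivially on each factor. Every summand of $\Omega_g$ is therefore $\Gamma$-invariant. By $(*)$ there is only one.
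\end{proof}

\section{The proof of Theorem~\ref{thm:pluri}}

\subsection{Counting invariant differentials}

\begin{lemma}\label{lem:count}
Let $n\in N$, and let a finite group $G$ act faithfully on a curve $C$ of genus $g\geq2$. Then
\[
\dim H^0(C,\omega_C^{\otimes n})^G>\dim\T^G.
\]
\end{lemma}

\begin{proof}
Let $C/G$ have genus $h$, with branch points $p_1,\dots,p_s$ of orders $e_1,\dots,e_s$. The invariants are the sections of the divisor
\begin{equation}\label{eq:divisor}
nK_{C/G}+\sum_i\bigl(n-\lceil n/e_i\rceil\bigr)p_i.
\end{equation}
By Riemann--Roch, the difference between the two sides of the desired inequality is at least
\[
\varepsilon=(2n-4)(h-1)+\sum_i\bigl(n-1-\lceil n/e_i\rceil\bigr).
\]
Each term of the sum is positive and non-decreasing in $e_i$. This settles $h\geq2$, and also $h=1$, where $s\geq1$.

For $h=0$, the quotient orbifold is hyperbolic, so it suffices to treat the minimal hyperbolic signatures
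\[
(2,2,2,2,2),\quad(2,2,2,3),\quad(2,3,7),\quad(2,4,5),\quad(3,3,4).
\]
For the first, $\varepsilon=5\lfloor n/2\rfloor-2n-1\geq(n-7)/2>0$. For the second, $\varepsilon=3\lfloor n/2\rfloor+\lfloor2n/3\rfloor-2n\geq(n-13)/6$. This is positive for $n\geq14$, and $\varepsilon=2$ for $n=12$.

For the three triples, $\varepsilon>0$ says that $\sum_i\lceil n/e_i\rceil\leq n$. This condition is closed under addition of values of $n$. A finite check shows that its solution sets are, respectively, the semigroups
\[
\langle6,14,21\rangle,\qquad\langle4,10,15\rangle,\qquad\langle3,8\rangle.
\]
The positive integers in the intersection of the first two form exactly the set $N$, and they all lie in the third.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:pluri}]
\textbf{If $n\in N$:} Let $\pi:\M_g\to M_g$ be the map to the coarse space, which is quasi-projective. Choose a line bundle $A$ on $M_g$ such that $\pi_*\Omega_g^{(n)}\otimes A$ is generated by a finite-dimensional space $W$ of sections. Regard these as sections of $\Omega_g^{(n)}\otimes\pi^*A$. Taking invariants under a finite group is exact, so evaluation at any curve $C$ maps $W$ onto
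\[
H^0(C,\omega_C^{\otimes n})^{\Aut(C)}\otimes A_C.
\]

Partition $M_g$ into finitely many constructible sets according to the conjugacy class of $G=\Aut(C)$ in $\Mod_g$. The set belonging to $G$ has dimension at most $\dim\T^G$. By Lemma~\ref{lem:count}, the pairs $(C,w)$ with $C$ in this set and $w(C)=0$ form a set of dimension less than $\dim W$. So every $w$ in a dense open subset of $W$ vanishes nowhere, and embeds $\pi^*A^{-1}$ as a line sub-bundle of $\Omega_g^{(n)}$. For $C\in\M_g^\circ$, evaluation at $C$ is surjective, so these sub-bundles realize a general line in the fiber.

\textbf{If $n\notin N$:} Then $\sum_i\lceil n/e_i\rceil>n$ for $(2,3,7)$ or for $(2,4,5)$. The first signature is realized by $\mathrm{PSL}_2(\F_7)$ on the Klein quartic, of genus $3$. The second is realized by $A_6$ on the smooth Wiman sextic, of genus $10$. For the corresponding curve the divisor \eqref{eq:divisor} has negative degree, so there is no non-zero invariant $n$-differential. Both groups are perfect, so there is no invariant line either. Hence $\Omega_g^{(n)}$ has no line sub-bundle for at least one of $g=3$ and $g=10$.

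Finally, let $g$ be arbitrary and take a line sub-bundle $L\subset\Omega_g^{(12)}$. For $n>12$, the multiplication map $L\otimes\Omega_g^{(n-12)}\to\Omega_g^{(n)}$ is injective on every fiber, and its image is a non-trivial sub-bundle.
\end{proof}

\end{document}
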